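\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\Hc}{\mathscr H}
\newcommand{\Lc}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\Nc}{\mathscr N}
\newcommand{\OO}{\mathscr O}
\newcommand{\Pc}{\mathscr P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\dd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
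\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip\noindent}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large Torus Actions and Restrictions of Hodge Modules}
\bigskip\bigskip

{\narrower\small\noindent
{\bf Abstract.} By a theorem of Chen, Dirks and Saito, the pullbacks of a monodromical mixed Hodge module to the zero-section of a vector bundle are calculated by the degree $0$ parts of two Koszul complexes. We allow any linear action of a torus and any stable subbundle, and determine exactly when the resulting formula holds in the filtered derived category. It holds if and only if the associated graded complex has coherent cohomology, and this is equivalent to a topological condition on the microlocalization along closed orbits. We deduce formulas for the hyperbolic localizations of arbitrary mixed Hodge modules, using $V$-filtrations with weights of both signs, and for the pullbacks to singular subvarieties.\par}

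\head{Introduction}
The pullback of a mixed Hodge module by a closed immersion and its direct image by a non-proper morphism are usually not given by the corresponding operations on filtered $\D$-modules, since these produce filtrations which need not be strict or good. Chen, Dirks and Saito \cite[Theorem 1]{CDS} showed that, for a monodromical module on a vector bundle, the correct pullbacks to the zero-section are obtained by taking the degree $0$ parts of two Koszul complexes. Together with the Verdier specialization this describes the cohomological pullbacks by any closed immersion of smooth varieties, and globalizes \cite{CD}. The local statement was extended to $\C^*$-actions with positive weights by Chen, Dirks and Olano \cite{CDO}. Here we consider arbitrary tori and arbitrary weights. The formula can then fail, and we give a necessary and sufficient condition for it.

Let $\pi:X\to Z$ be a vector bundle of rank $r$ over a smooth connected complex variety, on whose fibers a torus $T$ acts linearly. Let $Y\subset X$ be a $T$-stable subbundle of codimension $c$, with inclusion $i:Y\to X$ and projection $q:Y\to Z$. Locally on $Z$ there are linear fiber coordinates $t_1,\dots,t_r$, homogeneous of weights $w_1,\dots,w_r$ in the character group $\Lambda$ of $T$, and a partition $\{1,\dots,r\}=I\sqcup J$ such that $Y=\{t_k=0\ (k\in I)\}$. We write $\dd_k:=\dd/\dd t_k$ and $w(A):=\sum_{k\in A}w_k$.

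A mixed Hodge module $\M$ on $X$ is called {\it monodromical} if the cohomology sheaves of its $\Q$-complex are locally constant on the $T$-orbits. We denote its bifiltered left $\D$-module by $(M;F,W)$ and identify $M$ with $\pi_*M$. The filtration $F$ is always indexed as on the associated right module. In the monodromical case we have by 1.1 below
\[
(M;F,W)=\bigoplus_{\al\in\Lambda_\Q}(M_\al;F,W),\tag{1}
\]
where $M_\al$ is the subsheaf on which $\sum_k\langle w_k,\la\rangle\dd_kt_k-\langle\al,\la\rangle$ is locally nilpotent for every cocharacter $\la$. Let $K_Y(M,F)$ be the Koszul complex of the commuting operators $t_k$ $(k\in I)$ and $\dd_k$ $(k\in J)$ on $M$. It is filtered and graded by
\[
F_pK^n_Y(M)_\al=\bigoplus_{A\subset I,\ B\subset J,\ |A|-|B|=n}F_{p-|B|}M_{\al+w(A\cup B)}.\tag{2}
\]
For a bounded complex of monodromical modules we take the total complex. These local complexes represent a graded object of the filtered derived category $D^bF(\D_Z)$, and there is a natural morphism
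\[
\kappa:\For(q_*i^!\M)\to K_Y(M,F)_0,\tag{3}
\]
see 1.2. Here $\For$ denotes the underlying complex of filtered $\D$-modules of a complex of mixed Hodge modules. The morphism $\kappa$ is always an isomorphism after forgetting $F$.

Let $X^\vee:=T^*_YX$ be the conormal bundle, viewed as a vector bundle over $Z$. The microlocalization $\mu_Y\M$ is a monodromical complex of mixed Hodge modules on $X^\vee$, see 1.4. The quotient $X^\vee/\!/T$ is affine over $Z$, and its points are the closed orbits in $X^\vee$. We define $\Sigma_Y(\M)\subset X^\vee/\!/T$ as the closure of the set of closed orbits $O$ such that
\[
H^\bullet(O,\mu_Y\M|_O)\ne0.\tag{4}
\]
This depends only on the $\Q$-complex of $\M$.

\sub{Theorem 1.} {\it For a bounded complex $\M$ of monodromical mixed Hodge modules on $X$, the following conditions are equivalent.

{\rm(a)} The morphism $\kappa$ is an isomorphism in $D^bF(\D_Z)$. In other words, $K_Y(M,F)_0$ is strict and induces the Hodge filtration on every $H^nq_*i^!\M$.

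{\rm(b)} The cohomology sheaves of $\Gr^FK_Y(M)_0$ are coherent over $\Gr^F\D_Z$.

{\rm(c)} The variety $\Sigma_Y(\M)$ is finite over $Z$.}
\medskip

For the scalar action of $\C^*$ and $Y=Z$ or $X$, condition (c) is automatic, since $X^\vee/\!/T=Z$. In this case $K_Z$ and $K_X$ are the complexes $K_Z^{!,\bullet}$ and $K_Z^{*,\bullet}[r]$ of \cite{CDS}, and $\pi_*$ is the $*$-pullback to the zero-section. So we get the Hodge filtration part of \cite[Theorem 1]{CDS} as a global isomorphism in the derived category.

In general $\mu_Y\M$ is supported in $\Ch(M)\cap T^*_YX$, where $\Ch$ denotes the characteristic variety. Hence (c) holds if the image of this intersection in $X^\vee/\!/T$ is finite over $Z$. For $T=\{1\}$ and $Y=Z$ this is the non-characteristic restriction of \cite{mhm}. Example 2.5a belongs to neither of these two known cases. Locally on $Z$, Theorem 1 also applies to any $T$-variety $X_1$ with an invariant affine morphism to $Z$ and any stable closed subvariety $Y_1$, both possibly singular. It suffices to embed $X_1$ using homogeneous equations $t_k$ $(k\in I)$ of $Y_1$ and homogeneous generators $t_k$ $(k\in J)$ of the coordinate ring.

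We next determine when the formula holds for all modules, and the exact range of filtered acyclicity, extending \cite[(8)]{CDS}.

\sub{Corollary 1.} {\it {\rm(i)} The morphism $\kappa$ is an isomorphism for all monodromical $\M$ if and only if there is a cocharacter $\la$ with
\[
\langle w_k,\la\rangle>0\quad(k\in I),\qquad\langle w_k,\la\rangle<0\quad(k\in J).\tag{5}
\]
In this case we have, for any monodromical mixed Hodge module $\M$,
\[
W_{l+n}H^nq_*i^!\M=\mathrm{Im}\bigl(\Hc^nK_Y(W_lM)_0\to\Hc^nK_Y(M)_0\bigr).\tag{6}
\]

{\rm(ii)} For arbitrary weights, $K_Y(M,F)_\al$ is filtered acyclic for all monodromical $\M$ if and only if $\al$ lies outside the convex cone generated by $-w_k$ $(k\in I)$ and $w_k$ $(k\in J)$.}
\medskip

Under (5) the functor $q_*i^!$ is the hyperbolic localization of Braden \cite{Br}. To pass to non-monodromical modules we use a degeneration. Let $\wt X$ be a variety with a $\C^*$-action, admitting an invariant affine morphism to some variety. Let $u$ be a function of weight $-1$ on $\wt X$, and put $X:=\{u=1\}$, $X_0:=\{u=0\}$. These varieties may be singular. We have $\wt X\setminus X_0=X\times\C^*$, and define
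\[
\Sp\M:=\psi_u(\M\boxtimes\Q_{\C^*}[1]).
\]
Let $i:Y\to X$ be the inclusion of the closed subvariety of points $x$ for which the limit $q(x):=\lim_{z\to\infty}z\cdot x$ exists in $\wt X$. Assume that $X_0$ is a stable closed subvariety of a vector bundle $E=E_+\oplus E_-$ over a smooth variety $Z$, where $\C^*$ acts with positive weights on $E_+$ and negative weights on $E_-$. Then $q$ is a morphism $Y\to Z$.

\sub{Theorem 2.} {\it For any $\M\in D^b\MHM(X)$ there are natural isomorphisms in $D^bF(\D_Z)$
\[
\For(q_*i^!\M)\cong K_{E_-}(\Sp M,F)_0,\qquad\For(q_!i^*\M)\cong K_{E_+}(\Sp M,F)_0.\tag{7}
\]
If $\M$ is a mixed Hodge module, the weight filtrations on the cohomology are induced as in {\rm(6)} by the relative monodromy filtration $W$ on $\Sp M$.}
\medskip

For the deformation to the normal bundle of a smooth subvariety this implies \cite[Theorem 2]{CDS}. For the deformation to the normal cone it calculates $i^!\M$ and $i^*\M$ for any closed subscheme of a quasi-projective variety. Another case is that of a vector bundle $X\to Z$ with a linear $\C^*$-action whose weights are nonzero and have arbitrary signs. Here $\wt X=X\times\C$, the subbundle $Y$ is the negative part of $X$, and $(\Sp M,F)_\be=\Gr_V^\be(M,F)$ for the $V$-filtration with these weights, see 1.3. In this case one can read off the Hodge filtration inside the Koszul complex of $M$ itself.

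\sub{Corollary 2.} {\it In the last situation, let $\M$ be any mixed Hodge module on $X$. Locally on $Z$, the subcomplex $V^0K_Y(M,F)$ with components $V^{w(A\cup B)}M$ is strict and quasi-isomorphic to $K_Y(M)$, and}
\[
F_pH^nq_*i^!\M=\Hc^nF_pV^0K_Y(M).\tag{8}
\]

For positive weights this is in \cite{CD}, \cite{CDO}. For negative weights it gives the Hodge filtration of the non-proper direct image $\pi_*\M$. Without $F$, such truncations are the basis of the algorithms of Oaku and Takayama \cite{OT}.

The local results of \cite{CD}, \cite{CDO} for positive weights, recalled in 1.3, are used in our proofs. The main further step is Proposition 2.1, which says that the filtered direct image by a torus quotient is correct in degree $0$. For constant coefficients it is related to the Hodge-to-de Rham degeneration for quotient stacks in \cite{Te}, \cite{KP}. Theorem 1 is false for every non-abelian connected reductive group in place of $T$, and (b) does not imply (a) for non-affine morphisms, see Examples 2.5b--c.

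Section 1 collects what we need about gradings, $V$-filtrations and microlocalization. Section 2 contains the proofs of the above statements, followed by the examples.

\head{1. $V$-filtrations and microlocalization}
This section fixes the constructions used later. All statements in coordinates are local on $Z$, which is then assumed affine.

\sub{1.1. Monodromical modules.} A bounded complex of sheaves on a $T$-variety is called monodromical if its cohomology sheaves are locally constant on the orbits. Equivalently, its pullbacks by the action and by the projection are isomorphic over a small ball around $1\in T$. On a smooth variety it is also equivalent that its microsupport is orthogonal to the orbits, see \cite[2.7.8, 5.4.5]{KS}. The property is therefore preserved by perverse subquotients, by equivariant direct images and pullbacks, by local cohomology along stable closed subsets, and by nearby and vanishing cycles along homogeneous functions.

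To prove (1), pull back $\M$ by the action $\C^*\times X\to X$ of a cocharacter $\la$. Up to a shift of $F$ we get $(M,F)[z,z^{-1}]$, on which $z\dd_z$ acts by
\[
z^lm\mapsto z^l\bigl(l+\textstyle\sum_k\langle w_k,\la\rangle t_k\dd_k\bigr)m.
\]
Its open direct image on $\C\times X$ is monodromical along $\C$. So $z\dd_z$ is locally finite with rational eigenvalues, and each $F_p$ is the direct sum of its intersections with the generalized eigenspaces, see \cite[Prop.\ 7.12]{Bry} and \cite[Theorem 1.1]{TS}. Letting $\la$ run through a basis, we get (1). The compatibility with $W$ is clear, since the $W_lM$ are $\D_X$-submodules.

On the complex $[M\xrightarrow{t_k}M]$ the homotopy $\dd_k$ gives the endomorphism $(\dd_kt_k,\dd_kt_k-1)$. On $[M\xrightarrow{\dd_k}M]$ the homotopy $t_k$ gives $(\dd_kt_k-1,\dd_kt_k)$. Hence for any integers $a_k$ and any $M$, the endomorphism of $K_Y(M)$ given on the $(A,B)$-component by
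\[
\textstyle\sum_ka_k\dd_kt_k-a(A\cup B)\tag{1.1.1}
\]
is homotopic to zero, and the homotopy sends $F_p$ to $F_{p+1}$. In particular $K_Y(M)_\al$ is acyclic for $\al\ne0$ after forgetting $F$. We will often use that {\it an acyclic filtered direct summand of a strict complex is filtered acyclic}. As $F$ is always bounded below and exhaustive, filtered acyclicity is the same as acyclicity of $\Gr^F$.

\sub{1.2. The comparison morphism.} We view filtered $\D$-modules as graded modules over the Rees ring. Let $f_+$ be the filtered direct image by a morphism $f$ of smooth varieties. For a closed immersion $i$, let $i^\natural$ be the right adjoint of $i_+$. Both functors are derived tensor products with transfer bimodules (followed by the sheaf-theoretic direct image in the first case, and shifted in the second). The Koszul resolutions of these bimodules show that $K_Y(M,F)$ locally represents $q_+i^\natural(M,F)$. Since $\pi$ is affine, all the rings and bimodules can be regarded as $\Lambda$-graded sheaves on $Z$. Deriving the functors in the category of $\Lambda_\Q$-graded modules, we obtain the summands $K_Y(M,F)_\al$ globally. Compare \cite[Remarks 2.1e--f]{CDS}.

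For proper $f$ we have $\For\circ f_*=f_+\circ\For$, see \cite[2.14, 4.3]{mhm}, \cite{mhc}. In general write $f=\ov f\circ j$, where $\ov f$ is proper and $j$ is the inclusion of the complement of a divisor. The inclusion of $F_pj_*N$ in the sheaf-theoretic direct image of $F_pN$ gives a natural morphism
\[
\For(f_*\Nc)\to f_+\For(\Nc).\tag{1.2.1}
\]
It is an isomorphism if the supports of the $H^n\Nc$ are proper over the target. The morphism $i_*i^!\M\to\M$ gives $\For(i^!\M)\to i^\natural\For(\M)$ by adjunction. We define $\kappa$ as the composition
\[
\For(q_*i^!\M)\to q_+\For(i^!\M)\to K_Y(M,F)\to K_Y(M,F)_0.
\]
Forgetting $F$, it induces the usual identification of the $\D$-module of $H^nq_*i^!\M$ with $\Hc^nK_Y(M)=\Hc^nK_Y(M)_0$. Its source is strict. So $\kappa$ is an isomorphism if and only if $K_Y(M,F)_0$ is strict and induces the Hodge filtration under this identification. This property is local on $Z$ and does not depend on any compactification. To verify it we may use any filtered isomorphism inducing the usual identification.

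\sub{1.3. $V$-filtrations.} Let $\Nc$ be a mixed Hodge module, $v$ a local coordinate, and $V$ the filtration of Kashiwara and Malgrange along $\{v=0\}$, indexed so that $\dd_vv-\be$ is nilpotent on $\Gr_V^\be N$. By \cite[3.2.1]{mhp} we have
\[
\begin{aligned}
v&:F_p\Gr_V^\be N\simto F_p\Gr_V^{\be+1}N&&(\be>0),\\
\dd_v&:F_p\Gr_V^{\be+1}N\simto F_{p+1}\Gr_V^\be N&&(\be<0).
\end{aligned}\tag{1.3.1}
\]
If $\Nc=j_*j^*\Nc$, where $j$ is the inclusion of $\{v\ne0\}$, then by \cite[3.2.2--3]{mhp}, \cite[2.8]{mhm}
\[
F_pV^0N=V^0N\cap j_*j^*F_pN.\tag{1.3.2}
\]

Now let $\M$ be any mixed Hodge module on $X=Z\times\C^r$, let $a_1,\dots,a_r$ be any integers, and set $\te:=\sum_ka_k\dd_kt_k$. We follow the construction in \cite[1.2]{CDS}, \cite{CDO}, in which the signs of the $a_k$ play no role. Let $\wt X=X\times\C$ have fiber coordinates $\wt t_k,u$ of weights $a_k,-1$. The functions $t_k=u^{a_k}\wt t_k$ identify $\{u\ne0\}$ with $X\times\C^*$. Put $\wt\M:=j_*(\M\boxtimes\Q_{\C^*}[1])$, so that $\wt M=M[u,u^{-1}]$.

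For $\delta\in\Z$ we have $\wt M_\delta=Mu^{a_1+\cdots+a_r-1-\delta}$, which we identify with $M$. Then $\wt t_k,\dd_{\wt t_k},u$ act as $t_k,\dd_k,1$, and $\dd_uu$ acts on $\wt M_\delta$ as $\te-\delta$. The filtration $V$ along $\{u=0\}$ is graded, and is shifted by the bijection $u$. It therefore defines a filtration $V$ on $M$ by
\[
V^\ga\wt M_\delta=V^{\ga+\delta}M.\tag{1.3.3}
\]
This is the {\it $V$-filtration with weights $a_k$}. Among the exhaustive discrete filtrations it is characterized by two properties: $\te-\be$ is nilpotent on $\Gr_V^\be M$, and the Rees modules $\bigoplus_{\delta\in\Z}V^{\ga+\delta}M$ are finitely generated modules over $\D_Z\langle u,\wt t_k,\dd_{\wt t_k}\rangle$. It is stable by every $t_k\dd_k$, hence compatible with any grading (1). If $\te$ is locally finite, $V^\be M$ is the sum of its generalized eigenspaces with eigenvalues at least $\be$. By (1.3.2) the module $\Sp\M=\psi_u\wt\M$ satisfies
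\[
(\Sp M,F)_\be=\Gr_V^\be(M,F).\tag{1.3.4}
\]
In particular $\M\mapsto F_p\Gr_V^\be M$ is an exact functor.

Let $V^\be K_Y(M)$ be the subcomplex with components $V^{\be+a(A\cup B)}M$. It is preserved by the homotopy for (1.1.1). So $\Gr_V^\be K_Y(M)$ is acyclic for $\be\ne0$, and $V^0K_Y(M)\to K_Y(M)$ is a quasi-isomorphism. The following is part of the main theorem of \cite{CDO}. For $a_1=\dots=a_r=1$ it is in \cite[Theorems 1.1--2]{CD}.

\sub{Theorem 1.3} (\cite{CD}, \cite{CDO}). {\it Assume $a_k>0$ for all $k$.

{\rm(i)} $V^\be K_Z(M,F)$ is filtered acyclic for $\be>0$, and strict for $\be=0$.

{\rm(ii)} $\Gr_V^\be K_X(M,F)$ is filtered acyclic for $\be<0$, and strict for $\be=0$.}

\sub{1.4. Microlocalization.} Put $X':=X\times_Z(X/Y)^*$, and let $\M'$ be the pullback of $\M$ to $X'$, shifted by $c$. The pairing is a $T$-invariant function $g=\sum_{k\in I}t_k\xi_k$ on $X'$, where $\xi_k$ has weight $-w_k$. We define
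\[
\mu_Y\M:=\varphi_g\M'.
\]
This is an exact functor, and $\mu_X$ is the identity. The support of $\mu_Y\M$ lies in the set where $dg\in\Ch(M')$. This set is $\Ch(M)\cap X^\vee$, with $X^\vee=\{t_k=0\ (k\in I)\}\subset X'$.

The underlying $\Q$-complex is Sato's microlocalization by work of Kinjo and Schefers, see \cite{Sc}. The comparison with the Fourier transform of the Verdier specialization for mixed Hodge modules is due to Dirks \cite{Di}. We include a proof of the form we need, which uses the microlocal $V$-filtration of \cite{mic}. Here $V$ is the filtration along $Z\times\C^J=Y$, whose weights are $1$ on $I$ and $0$ on $J$.

\sub{Proposition 1.4.} {\it For monodromical $\M$ there are functorial isomorphisms
\[
K_{X^\vee}(\mu_YM,F)_\al\cong\bigoplus_{\be\in\Q}\Gr_V^\be K_Y(M,F)_\al[c],\tag{1.4.1}
\]
up to a shift of $F$ on each summand. Forgetting $F$, the direct image of $\mu_YM$ by $X^\vee\to Y$ is isomorphic to $i^!M[c]$.}

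\medskip\noindent{\it Proof.} The direct image of $M'=M[\xi]$ by the graph embedding $s=g$ is $\B=M[\xi][\sigma]$, where $\sigma=\dd_s$. For $k\in I$ the operators $\dd_{t_k}$, $\dd_{\xi_k}$ and $s$ act on it by
\[
\nabla_k:=\dd_k-\xi_k\sigma,\qquad\nabla'_k:=\dd_{\xi_k}-t_k\sigma,\qquad g-\dd/\dd\sigma.
\]
Put $\widehat\B:=\B[\sigma^{-1}]$ and $F_p\widehat\B:=\bigoplus_{l\in\Z}(F_{p-l}M)[\xi]\sigma^l$. This induces the Hodge filtration on $\B$ up to a shift. The commuting operators $\sigma^{-1}\nabla_k$ preserve $F$, and their leading terms with respect to the degree in $\xi$ are the $-\xi_k$. Hence
\[
F_p\widehat\B=\bigoplus_{\nu,l}\nabla^\nu\bigl(F_{p-l-|\nu|}M\,\sigma^l\bigr).\quad\text{Set}\quad
U^\ga:=\bigoplus_{\nu,l}\nabla^\nu\bigl(V^{\ga+l}M\,\sigma^l\bigr).
\]
For $m\in M$ and $\te=\sum_{k\in I}\dd_kt_k$ we have
\[
\begin{aligned}
\xi_k\,m\sigma^l&=(\dd_km)\sigma^{l-1}-\nabla_k(m\sigma^{l-1}),\qquad\nabla'_k(m\sigma^l)=-(t_km)\sigma^{l+1},\\
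\sigma s\,(m\sigma^l)&=((\te-l)m)\sigma^l-\textstyle\sum_{k\in I}\nabla_k(t_km\,\sigma^l).
\end{aligned}\tag{1.4.2}
\]
These formulas and the finite generation of the Rees modules of $V$ show that $U^\ga$ is a finitely generated module over $\D_{X'}\langle\sigma^{-1},\sigma s\rangle$. They also show that $\sigma s-\ga$ is locally nilpotent on $\Gr_U^\ga$. Moreover $U$ is exhaustive and $U^{\ga+1}=\sigma^{-1}U^\ga$.

Let $V$ also denote the filtration on $\B$ along $\{s=0\}$. The increasing unions $U'^\ga:=\bigcup_{l\ge0}\sigma^{-l}V^{\ga-l}\B$ have the same four properties. For the finite generation, note that $U'^\ga=\sum_{l\ge0}\sigma^{-l}V^\ga\B$ if $\ga\le0$. Each of the two filtrations is thus contained in a shift of the other, and comparing the eigenvalues of $\sigma s$ gives $U=U'$. For $\ga<1$ we now get from (1.3.1)
\[
F_p\Gr_U^\ga\widehat\B=\varinjlim_l F_{p+l}\Gr_V^{\ga-l}\B=F_p\Gr_V^\ga\B.
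\]

The $\D$-module of $\varphi_g\M'$ is $\bigoplus_{\ga\in[0,1)}\Gr_V^\ga\B$. The part of $\Gr_U^\ga\widehat\B$ with $\nu=0$ is killed by the $t_k$ $(k\in I)$, and generates $\Gr_U^\ga\widehat\B$ freely over the $\nabla_k$. So on $X^\vee$ we have, up to a shift of $F$ depending on $\ga$,
\[
F_p\mu_YM=\bigoplus_{\ga\in[0,1)}\bigoplus_{l\in\Z}F_{p-l}\Gr_V^{\ga+l}M\,\sigma^l.
\]
By (1.4.2), $\xi_k$ and $\dd_{\xi_k}$ act as $\dd_k\sigma^{-1}$ and $-t_k\sigma$. The Koszul complex of the $\dd_{\xi_k}$ is therefore that of the $t_k$ on $\Gr_VM$, shifted by $c$, where the index set $I\setminus A$ corresponds to $A$. The gradings agree since $-\dd_{\xi_k}\xi_k$ acts as $\dd_kt_k-1$. This proves (1.4.1). The last assertion follows from the same calculation over the base $Y$: only the summand $\be=0$ has cohomology, and it calculates $i^!M$ by 1.3.\qed

\sub{1.5. Closed orbits.} Let $h_1,\dots,h_m$ generate the algebra $\C[t_1,\dots,t_r]^T$. We call
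\[
f=(\pi,h_1,\dots,h_m):X\to S:=Z\times\C^m
\]
a {\it quotient map}. It identifies $X/\!/T$ with a closed subvariety of $S$. Each nonempty fiber $f^{-1}(y)$ contains a unique closed orbit $O_y$. The next lemma is a variant for monodromical complexes of Kinjo's base change theorem \cite{Ki}.

\sub{Lemma 1.5.} {\it For any monodromical bounded complex of sheaves $\F$ on $X$ and $y\in f(X)$, we have $(Rf_*\F)_y\cong R\Gamma(O_y,\F)$. In particular $\Sigma_X(\M)=\Supp f_*\M$.}

\medskip\noindent{\it Proof.} Fix an inner product on $\Lambda_\R$, and set $\mathfrak m:=\sum_k|t_k|^2w_k$ and $\chi:=\|\mathfrak m\|^2$. If $\mathfrak m$ vanishes at a nonzero point of $\C^r$, the weights of its nonzero coordinates satisfy a relation with positive integer coefficients. So some non-constant invariant monomial is nonzero there. By homogeneity, the map $\Phi=(f,\chi):X\to S\times\R$ is proper.

The derivative of $\chi$ at $x$ along the real one-parameter subgroup generated by $\mathfrak m(x)$ is $4\sum_k|t_k|^2\langle w_k,\mathfrak m\rangle^2$. It is positive if $\chi=\sum_k|t_k|^2\langle w_k,\mathfrak m\rangle$ is nonzero at $x$. This direction is annihilated by $df$ and by the microsupport of $\F$. By \cite[5.4.4--5]{KS} the cohomology sheaves of $R\Phi_*\F$ are locally constant on each $\{y\}\times\R_{>0}$. They vanish on $S\times\R_{<0}$. Thus $R\Phi_*\F$ is conic, and \cite[3.7.5]{KS} gives
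\[
(Rf_*\F)_y=R\Gamma(\Phi^{-1}(y,0),\F).
\]
By \cite{KN}, $\Phi^{-1}(y,0)$ is a single orbit of the maximal compact subgroup of $T$, contained in $O_y$. It is a deformation retract of $O_y$, on which the cohomology sheaves of $\F$ are locally constant.\qed

\head{2. Proofs of the main theorems}
We first deduce Theorem 1 from Proposition 2.1, which is proved right afterwards using only Section 1. The other statements and the examples follow.

\sub{2.1. Proof of Theorem 1.} All three conditions are local on $Z$. Condition (a) implies (b), since the Hodge filtration is good.

Let $f:X\to S$ be a quotient map. The filtered direct image $f_+(M,F)$ is the Koszul complex of the $\dd_k$ on the direct image of $M$ by the graph embedding $X\to S\times\C^r$, and is graded accordingly. On the graph every invariant polynomial is a function on $S$. So Proposition 2.1 below applies over $S$, and gives
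\[
\For(f_*\M)\simto f_+(M,F)_0\quad\text{for every monodromical }\M.\tag{2.1.1}
\]

\smallskip\noindent{\it {\rm(c)} implies {\rm(a)} if $Y=X$.} By Lemma 1.5 the support of $f_*\M$ is finite over $Z$. So (1.2.1) is an isomorphism for $f_*\M$ and the projection $S\to Z$. The direct image of (2.1.1) by this projection gives (a).

\smallskip\noindent{\it {\rm(c)} implies {\rm(a)} in general.} Let $V$ be the filtration along $Y$. The previous case applies to $\mu_Y\M$ on $X^\vee$, and shows that $K_{X^\vee}(\mu_YM,F)_0$ is strict. By Proposition 1.4 the complexes $\Gr_V^\be K_Y(M,F)_0$ are filtered direct summands of it up to shifts. They are acyclic for $\be\ne0$, hence filtered acyclic. We get a filtered quasi-isomorphism
\[
V^0K_Y(M,F)_0\simto K_Y(M,F)_0.\tag{2.1.2}
\]

It remains to identify the source. For $A\subset I$, let $\M_A$ be the localization of $\M$ along $\prod_{k\in A}t_k$ as a complex of mixed Hodge modules. The \v Cech complex $\Nc$ formed by the $\M_A$ has monodromical terms and represents $i_*i^!\M$. Let $\epsilon:K_Y\to K_X$ be the morphism of complexes which is the identity on the components with $A=\emptyset$ and zero on the others. It represents the direct image of the counit $i_+i^\natural\to\mathrm{id}$. We claim that the graded morphisms
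\[
V^0K_Y(M,F)\longleftarrow V^0K_Y(N,F)\xrightarrow{\ \epsilon\ }K_X(N,F)\tag{2.1.3}
\]
are filtered quasi-isomorphisms.

We apply Theorem 1.3(i) to $X$ viewed as a bundle over $Y$. For a term of $\M_A$ with $A\ne\emptyset$, the Koszul complex of the $t_k$ $(k\in I)$ is acyclic. Its subcomplex $V^0$ is then acyclic and strict, hence filtered acyclic. This proves the claim for the left morphism.

The same theorem shows that $V^0K_Y\to\Gr_V^0K_Y$ is a filtered quasi-isomorphism. By (1.3.4), the functor $V^0K_Y$ thus induces a triangulated functor on $D^b\MHM(X)$, as does $K_X$. Since the $H^n\Nc$ are supported on $Y$, it suffices to check the right morphism for a module $i_*\Pc$. Its $\D$-module is $P[\dd_k\,(k\in I)]$, with $V^0=P$ and $V^{>0}=0$. The assertion then follows from the Koszul resolution for the variables $\dd_k$. This proves the claim.

By the last assertion of Proposition 1.4, $f_*\Nc$ has the same support as the direct image of $\mu_Y\M$ by $X^\vee\to Y\to S$. This morphism factors through $X^\vee/\!/T$. By Lemma 1.5, $\Sigma_X(\Nc)$ is contained in the image of $\Sigma_Y(\M)$, and is therefore finite over $Z$. The case $Y=X$ now gives
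\[
\For(q_*i^!\M)=\For(\pi_*\Nc)\simto K_X(N,F)_0.
\]
Combining this with (2.1.2) and the degree $0$ part of (2.1.3), we get a filtered isomorphism which induces the usual identification on cohomology. So (a) holds by 1.2.

\smallskip\noindent{\it {\rm(b)} implies {\rm(c)}.} In the notation of 1.4, choose a quotient map $f':X'\to S'=Z\times\C^m$ with $h_1=g$. Let $s_1,\dots,s_m$ be the coordinates of $\C^m$, and put $\Pc:=f'_*\M'$. The complex $G:=\Gr^F\For(\Pc)$ is a bounded coherent complex on $T^*S'$. By strictness its support is the characteristic variety $\Ch(P)$ of the cohomology of $\Pc$. Let $G_1$ be its derived pullback by the section $ds_1:S'\to T^*S'$. By Nakayama's lemma
\[
\Supp G_1=\{y\in S':ds_1(y)\in\Ch(P)\}.\tag{2.1.4}
\]

We calculate $G_1$ using (2.1.1) for $f'$. Let $\eta_l$ be the symbol of $\dd_{s_l}$, and denote the other symbols by a bar. Then $G$ is the degree $0$ part of the Koszul complex on $(\Gr^FM)[\xi,\eta]$ of the operators
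\[
\ov\dd_x-\textstyle\sum_l(\dd h_l/\dd x)\eta_l,
\]
where $x$ runs through the $t_k$ and the $\xi_k$. The $\ov\dd_{\xi_k}$ act by zero. Substituting $\eta=(1,0,\dots,0)$, we get the Koszul complex on $(\Gr^FM)[\xi]$ of
\[
\ov\dd_k-\xi_k\ \ (k\in I),\qquad -t_k\ \ (k\in I),\qquad\ov\dd_k\ \ (k\in J).
\]
The first operators form a regular sequence with quotient $\Gr^FM$. What remains is $\Gr^FK_Y(M)[c]$, and the gradings agree as in Proposition 1.4. Restricting also to the zero-section of $T^*Z$, we see that the direct image of $G_1$ on $Z$ is
\[
\OO_Z\otimes^L_{\Gr^F\D_Z}\Gr^FK_Y(M)_0[c].
\]
This has coherent cohomology by (b). Since $S'$ is affine over $Z$, the set (2.1.4) is finite over $Z$.

Let $\F'$ be the $\Q$-complex of $\M'$. Its vanishing cycle complex is the restriction to $\{g=0\}$ of the monodromical complex $R\Gamma_{\{\mathrm{Re}\,g\ge0\}}\F'$, see \cite[Ex.\ VIII.13]{KS}. A closed orbit $O\subset X^\vee$ is closed in $X'$, and $y:=f'(O)$ satisfies $s_1(y)=0$. Lemma 1.5 gives
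\[
R\Gamma(O,\varphi_g\F')\cong\bigl(R\Gamma_{\{\mathrm{Re}\,s_1\ge0\}}Rf'_*\F'\bigr)_y.
\]
The microsupport of $Rf'_*\F'$ is $\Ch(P)$ by \cite[11.3.3]{KS}, so the right-hand side vanishes unless $ds_1(y)\in\Ch(P)$. Hence the closed immersion $X^\vee/\!/T\to S'$ sends $\Sigma_Y(\M)$ into (2.1.4), and (c) follows.\qed

\sub{Proposition 2.1.} {\it Let $\M$ be a bounded complex of monodromical mixed Hodge modules on $X=Z\times\C^r$. Assume that every invariant polynomial is integral over $\OO_Z$ on the support of each term of $\M$. Then $\kappa:\For(\pi_*\M)\to K_X(M,F)_0$ is an isomorphism.}

\medskip\noindent{\it Proof.} Let $j:X\to\ov X:=Z\times\PP^r$ be the inclusion, $D$ the divisor at infinity, and $\ov\pi:\ov X\to Z$ the projection. Put $\ov\M:=j_*\M$ and $C:=\DR_{\ov X/Z}(\ov M)$. Besides the Hodge filtration $F$, the module $\ov M$ has the larger filtration $F'_p:=j_*F_pM$. The morphism (1.2.1) is
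\[
R\ov\pi_*(C,F)\to R\ov\pi_*(C,F')=K_X(M,F).\tag{2.1.5}
\]
We calculate both sides with the standard affine covering of $\PP^r$. By 1.1 they are graded by the Lie derivatives along $T$. By Cartan's formula the parts of nonzero degree are acyclic. On the left they are filtered acyclic, since that complex is strict. So it is enough to show that the degree $0$ part of (2.1.5) is a filtered quasi-isomorphism. For this we may assume that $\M$ is a single module.

Let $V$ be the filtration along $D$, and set
\[
V^\be C:=\Omega^{\bullet+r}_{\ov X/Z}(\log D)\otimes V^{\be+1}\ov M\subset C.
\]
On the chart with coordinates $v=1/t_l$ and $y_k=t_k/t_l$ $(k\ne l)$, this is the Koszul complex of the $\dd_{y_k}$ on $[V^{\be+1}\ov M\xrightarrow{\dd_v}V^\be\ov M]$. By (1.3.1) the inclusion $(V^0C,F)\to(C,F)$ is a filtered quasi-isomorphism. By (1.3.2) we have $F=F'$ on $V^0C$. Since $V$ is exhaustive, it remains to prove
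\[
\bigl(R\ov\pi_*\Gr^{F'}\Gr_V^\be C\bigr)_0=0\qquad(\be<0).\tag{2.1.6}
\]

The complement of the zero-section in the normal bundle of $D$ is $T$-equivariantly isomorphic to $X^\circ:=X\setminus Z$, the coordinates $t_k$ having $V$-degree $-1$. Let $\varpi:X^\circ\to D$ be the projection, and let $\Nc^\circ$ be the restriction to $X^\circ$ of the Verdier specialization of $\ov\M$ along $D$. It is monodromical for $T\times\C^*$, where $\C^*$ acts by scalars. Restriction to $X^\circ$ inverts $v$, and $F'_pV^\be\ov M=\bigcup_lv^{-l}F_pV^{\be+l}\ov M$. So (1.3.4) gives
\[
\varpi_*(N^\circ,F)=\bigoplus_\be\Gr_V^\be(\ov M,F').
\]
Thus $\Gr_V^\be(C,F')$ is the part of scalar degree $-\be$ of $\varpi_*\DR_{X^\circ/Z}(N^\circ,F)$.

Let $h$ be an invariant monomial of degree $d>0$. By hypothesis, some function $b=h^e+b_1h^{e-1}+\dots+b_e$ with $b_l\in\OO_Z$ vanishes on $\Supp\M$. On a chart as above, $v^{de}b$ is regular and acts locally nilpotently on $\ov M$. On $\Gr_V^\be\ov M$ it acts through its restriction to $D$, which is that of $(v^dh)^e$. Hence $h$ vanishes on $\Supp\Nc^\circ$. We now get (2.1.6) by applying the following lemma to the intermediate extension of $\Nc^\circ$ to $X$.\qed

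\sub{Lemma 2.1.} {\it Let $\Nc$ be a mixed Hodge module on $X=Z\times\C^r$, monodromical for $T\times\C^*$. Assume that all non-constant $T$-invariant monomials vanish on its support. Let $\pi^\circ:X^\circ\to Z$ be the projection. Then the part of bidegree $(0,\delta)$ of $R\pi^\circ_*\Gr^F\DR_{X^\circ/Z}(N)$ vanishes for $\delta>0$.}

\medskip\noindent{\it Proof.} Put $G:=\Gr^FK_X(N)$, a complex of bigraded $\OO_Z[t]$-modules, and $\mathfrak n:=(t_1,\dots,t_r)$. The complex in question is the cone of $R\Gamma_{\mathfrak n}G\to G$. We show that both terms are acyclic in bidegree $(0,\delta)$.

The complex $R\mathrm{Hom}_{\C[t]}(\C,G)$ is the Koszul complex of the $t_k$ on $G$. Its part of scalar degree $\delta$ is an iterated extension of shifts of the complexes $\Gr^FK_Z(N)_{\delta+l}$ with $0\le l\le r$, where the index is the scalar degree. These are acyclic for $\delta>0$ by Theorem 1.3(i). Replacing $\C$ by $\mathfrak n^d/\mathfrak n^{d+1}$ only replaces $\delta$ by $\delta+d$ and takes a direct sum. Therefore
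\[
R\Gamma_{\mathfrak n}G=\varinjlim_d R\mathrm{Hom}_{\C[t]}(\C[t]/\mathfrak n^d,G)
\]
is acyclic in positive scalar degree.

The functor $\Nc\mapsto G_{(0,\delta)}$ is exact, so for the second term we may assume that $\Nc$ is simple. Its support is irreducible. It is thus contained in $Z\times\C^A$ for some $A\subset\{1,\dots,r\}$ such that there is no non-constant invariant monomial in the $t_k$ $(k\in A)$. Since $K_X$ is compatible with the direct image by this closed immersion, we may assume $A=\{1,\dots,r\}$. By Gordan's theorem there is then a cocharacter $\la$ of $T$ with $\langle w_k,\la\rangle>0$ for all $k$. The part of $\la$-degree $0$ of $K_X(N,F)$ is strict by Theorem 1.3(ii). It contains $K_X(N,F)_{(0,\delta)}$ as a filtered direct summand. This summand is acyclic by 1.1, as $\delta\ne0$, hence filtered acyclic.\qed

\sub{2.2. Proof of Corollary 1.} (i) The fiber coordinates of $X^\vee$ have weights $-w_k$ $(k\in I)$ and $w_k$ $(k\in J)$. By Gordan's theorem, (5) holds if and only if they admit no non-constant invariant monomial. This means $X^\vee/\!/T=Z$, and implies (c) for all $\M$. Conversely, for $\M=i_*\Q_Y[\dim Y]$ the module $\mu_Y\M$ is constant on $X^\vee$. So $\Sigma_Y(\M)=X^\vee/\!/T$, which is not finite over $Z$ if (5) fails.

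Under (5) the functor $q_*i^!$ preserves the purity and the weight of monodromical modules, see Remark 2.2 below. So $H^nq_*i^!W_l\M$ has weights at most $l+n$, and $H^nq_*i^!(\M/W_l\M)$ has weights greater than $l+n$. The long exact sequence gives (6).

(ii) If $\al$ is outside the cone, choose a cocharacter $\la$ which is non-negative on the cone and negative on $\al$. View $X^\vee$ as a bundle over its $\la$-fixed subbundle. By Theorem 1.3(ii), the Koszul complex on $\mu_YM$ of the derivations along the fibers is filtered acyclic in negative $\la$-degree. The remaining derivations have $\la$-degree $0$, so $K_{X^\vee}(\mu_YM,F)_\al$ is filtered acyclic. By Proposition 1.4 the same holds for every $\Gr_V^\be K_Y(M,F)_\al$. It holds for $V^{>0}K_Y(M,F)$ by Theorem 1.3(i), and therefore for $K_Y(M,F)_\al$.

Conversely, let $\al=-\sum_{k\in I}b_kw_k+\sum_{k\in J}b_kw_k$ with $b_k\in\frac1d\Z_{\ge0}$. Let $\Nc$ be the Hodge module on $\C$ which is the direct sum of $\Q_{\{0\}}$ and the direct image of $\Q_\C[1]$ by $t\mapsto t^d$. For $\be\in\frac1d\Z$, the space $N_\be$ is one-dimensional, and $\dd_tt$ acts on it by $\be$. For $b\ge0$ consider
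\[
[N_{-b}\xrightarrow{t}N_{1-b}]\quad\text{and}\quad[N_{b+1}\xrightarrow{\dd_t}N_b].
\]
The differentials vanish if $b=0$. If $b>0$, they are scalar multiples of the inverses of the isomorphisms (1.3.1), so they vanish on $\Gr^F$. For $\M=\Q_Z[\dim Z]\boxtimes\Nc^{\boxtimes r}$, the tensor product of $\OO_Z$ and these complexes with $b=b_k$ is a direct summand of $K_Y(M,F)_\al$. It is not filtered acyclic.\qed

\sub{Remark 2.2.} Let $\C^*$ act on a variety admitting an invariant affine morphism to some variety. Let $i,i'$ be the inclusions of the closed subvarieties of points having a limit for $z\to\infty$ and $z\to0$ respectively, and let $q,q'$ be the limit maps to the fixed locus. Braden's theorem \cite[Theorem 1]{Br} gives an isomorphism
\[
q_*i^!\simto q'_!i'^*\tag{2.2.1}
\]
for monodromical complexes. It is stated there for weakly equivariant complexes on normal varieties. We reduce to that case by local equivariant embeddings into vector spaces and by passing to simple perverse factors over $\C$. The morphism is built from adjunctions and base change, so it is an isomorphism also for complexes of mixed Hodge modules. The left side does not decrease weights and the right side does not increase them \cite[(4.5.2)]{mhm}. Hence both preserve purity, as observed in \cite{Br}.

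\sub{2.3. Proof of Theorem 2.} Let $i_\pm:E_\pm\to E$ and $q_\pm:E_\pm\to Z$ be the natural morphisms. The terms of $\Sp\M$ are monodromical, and both $E_-$ and $E_+$ satisfy (5). By Corollary 1(i) it is enough to construct isomorphisms in $D^b\MHM(Z)$
\[
q_*i^!\M\cong(q_-)_*i_-^!\Sp\M,\qquad q_!i^*\M\cong(q_+)_*i_+^!\Sp\M.\tag{2.3.1}
\]
These generalize \cite[Prop.\ 1.2]{CDS}; see \cite{Ri} for a related statement with an invariant function in place of $u$. The second follows from the first by duality and (2.2.1), since $\Sp$ commutes with duality by \cite[2.6]{mhm}.

Let $L$ be the functor on the left of (2.2.1) for $\wt X$, followed by the direct image to $Z$. Let $j:X\times\C^*\to\wt X$ and $i_0:X_0\to\wt X$ be the inclusions. We have $L\,i_{0*}=(q_-)_*i_-^!$ by base change. A point having a limit for $z\to0$ lies in $X_0$, because $u$ has weight $-1$. So $Lj_!$ vanishes on monodromical complexes by (2.2.1). For the $\Q$-complex $\F$ of $\M$ and a local system $\Lc$ of finite rank on $\C^*$, we obtain
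\[
L\,i_{0*}i_0^*Rj_*(\F\boxtimes\Lc)=L\,Rj_*(\F\boxtimes\Lc)=Rq_*i^!\F\otimes R\Gamma(\C^*,\Lc).\tag{2.3.2}
\]

The unit $\Q\to R\Gamma(\C^*,\Q)$ and the specialization morphism from $i_0^*$ to the nearby cycles \cite[2.24]{mhm} define a morphism in $D^b\MHM(Z)$
\[
q_*i^!\M\to Lj_*(\M\boxtimes\Q_{\C^*})\to L\,i_{0*}\Sp\M.\tag{2.3.3}
\]
It suffices to show that this is an isomorphism of $\Q$-complexes. Let $\tau$ be the monodromy, put $P_l:=(\tau^{l!}-1)^l$, and let $\Lc_l$ be the kernel of $P_l$ on $\exp_*\Q_\C$. Note that $\Lc_1=\Q$. The definition of nearby cycles gives distinguished triangles
\[
i_0^*Rj_*(\F\boxtimes\Lc_l)\to\Sp\F\xrightarrow{P_l}\Sp\F\xrightarrow{+1}.
\]
They form an inductive system whose transition maps on the last two terms are the identity and $P_{l'}/P_l$. Apply $L\,i_{0*}$ and take the limit of the long exact sequences of cohomology sheaves. The third term has limit zero by quasi-unipotence. By (2.3.2) the first has limit $\Hc^nRq_*i^!\F$, since $H^0(\C^*,\Lc_l)=\Q$ and the transition maps on $H^1(\C^*,\Lc_l)$ vanish. The resulting isomorphism is the one induced by (2.3.3).\qed

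\sub{2.4. Proof of Corollary 2.} We use the notation of 1.3 with $a_k=w_k$. The subbundle $\wt Y:=Y\times\C$ of $\wt X$ satisfies (5). By Corollary 1(i), $K_{\wt Y}(\wt M,F)_0$ is strict and gives the Hodge filtration of
\[
L\wt\M=q_*i^!\M\otimes R\Gamma(\C^*,\Q)[1].
\]
By (1.3.1) we may replace $[\wt M\xrightarrow{\dd_u}\wt M]$ with $[V^1\wt M\xrightarrow{\dd_u}V^0\wt M]$ in this Koszul complex. By (1.3.2--3), the subcomplex $F_p$ of the degree $0$ part then becomes the mapping cone of
\[
F_pV^0K_Y(M)\to F_{p+1}V^0K_Y(M),
\]
where the morphism is (1.1.1). The homotopy in 1.1 therefore gives a filtered section of the projection from the cone onto $V^0K_Y(M,F)[1]$. It follows that $V^0K_Y(M,F)$ is strict, and that the filtration on its cohomology is the image of that of the cone.

Composed with the quasi-isomorphism $V^0K_Y(M)\to K_Y(M)$, the projection is the restriction of the de Rham complex in $u$ to $\{u=1\}$. On cohomology it underlies the surjection $H^{n-1}L\wt\M\to H^nq_*i^!\M$ of mixed Hodge modules. This is strict for $F$, which proves (8).\qed

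\sub{2.5. Examples.} The first example goes beyond Corollary 1. The other two show that the hypotheses of Theorem 1 are needed.

\sub{Example 2.5a.} Let $T=\C^*$ act on $X=\C^2$ with weights $(1,-1)$, and let $Y=Z=\{0\}$, so that (5) fails. Take the variation of weight $1$ defined by the Legendre family on $\C\setminus\{0,1\}$. Its monodromy at $0$ is unipotent, with logarithm $N\ne0$ and $N^2=0$. Let $\M$ be the intersection complex of its pullback by $t_1t_2$. This is monodromical and pure of weight $3$.

The conormal bundles of the two axes have multiplicity $\mathrm{rank}\,N=1$ in the characteristic cycle, and $T^*_0X$ has multiplicity $\mathrm{rank}\,N^2=0$. Hence
\[
\Ch(M)\cap T^*_0X=\{\xi_1\xi_2=0\}.
\]
The origin is characteristic for $M$, but this set maps to one point of $X^\vee/\!/T$. So (c) holds, and
\[
F_pM_0\to F_pM_1\oplus F_pM_{-1}\to F_pM_0
\]
calculates $F_pH^\bullet i^!\M$. On the other hand $H^{-2}i^*\M=\mathrm{Ker}\,N$ has weight $0$. By duality $H^2i^!\M$ has weight $6$ rather than $5$. Thus (6) does not follow from the conditions of Theorem 1 alone.

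\sub{Example 2.5b.} Let $G$ be a non-abelian connected reductive group, embedded as a closed orbit in a representation $X$. Take $Z$ a point, $Y=X$, and $\M=\Q_G[\dim G]$. The $G$-invariant part of $K_X(M,F)$ is filtered quasi-isomorphic, up to a shift, to the Chevalley--Eilenberg complex $\bigwedge^\bullet\mathfrak g^*$ with the filtration by degree. The analogues of (b) and (c) hold. But the differential is nonzero and vanishes on $\Gr^F$, so the complex is not strict.

\sub{Example 2.5c.} Let $T=\{1\}$, and let $U$ be the universal vector extension of an elliptic curve. Then $\Omega^1_U$ is trivial and $R\Gamma(U,\OO_U)=\C$, see \cite{La}. So the filtered direct image of $\OO_U$ to a point has finite-dimensional graded cohomology, as in (b). It induces the filtration with $F^1H^1(U)=H^1(U)$. This is not the Hodge filtration, since $H^1(U)$ is isomorphic to the first cohomology of the elliptic curve.

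\end{document}
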